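# On the random subclass bound in combinatorial testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A standard Gaussian vector is to be distinguished from one whose mean is raised on an unknown member of a given class of index sets. Addario-Berry, Broutin, Devroye and Lugosi (2010) bounded the optimal risk from below in terms of the median separation of a random subclass, using Slepian's lemma and the Bhattacharyya affinity. We give a short proof that needs only an averaging argument and one second moment. The proof gives a bound for every signal strength and extends to non-Gaussian observations. It also supplies a valid value for a constant that is negative in the original statement. This value is within a factor of two of the best possible.

## 1. Introduction

This note concerns a detection problem that goes back to Arias-Castro et al. (2008). Let $\mathcal C$ be a class of $N$ subsets of $\{1,\dots,n\}$, each with $K$ elements, and let $\mu>0$. The data form a vector $\mathbf X=(X_1,\dots,X_n)$ of independent normal variables of unit variance. Under the null distribution $\mathbb P_0$, all means are zero. Under $\mathbb P_S$, where $S\in\mathcal C$, the mean of $X_i$ is $\mu$ for $i\in S$ and zero otherwise. With $X_S=\sum_{i\in S}X_i$, the density of $\mathbb P_S$ with respect to $\mathbb P_0$ is
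$$
V_S=e^{\mu X_S-K\mu^2/2}.
$$

A test is a measurable map $f:\mathbb R^n\to\{0,1\}$, the value $1$ meaning rejection of the null hypothesis. Its risk is
$$
R(f)=\mathbb P_0\{f(\mathbf X)=1\}+\frac1N\sum_{S\in\mathcal C}\mathbb P_S\{f(\mathbf X)=0\},
$$
and $R^*=\inf_f R(f)$ is the Bayes risk.

Addario-Berry, Broutin, Devroye and Lugosi (2010), abbreviated ABDL below, studied how $R^*$ depends on the geometry of $\mathcal C$. Their main general lower bound, Theorem 6.1, says that testing is hard if a large random subclass of $\mathcal C$ is likely to have small pairwise overlaps. Their proof has four stages:

- a variance bound for sampling without replacement compares $\mathcal C$ with the random subclass;
- the risk is replaced by the Bhattacharyya affinity;
- Slepian's lemma reduces the affinity to that of a class of disjoint sets;
- the disjoint case is settled by the second moment of the likelihood ratio.

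We show that the second moment is the only one of these tools that is needed. The obstacle to applying it directly is that the Bayes risk of a subclass can be much larger than that of the whole class (ABDL, Theorem 5.2). We avoid this by fixing the test first and choosing the subclass afterward. The choice costs a factor of two in the type II error, and an elementary quadratic inequality absorbs this factor.

The second moment method is classical; see Ingster and Suslina (2003). Its expression through overlaps appears in Arias-Castro et al. (2008) and is recalled in Proposition 3.2 of ABDL. Abdalla, Paouris and Vershynin (2026) apply it to general sets of mean vectors. Restricting a prior to its well-behaved part is also a familiar device. Our quadratic inequality is of Paley–Zygmund type: it is a weighted form of the known sharp comparison between total variation and the $\chi^2$ divergence [see Reid and Williamson (2011)], and a related risk bound is used by Goswami and Mukherjee (2026). The contribution here is the observation that these elementary ideas give the whole theorem. We are not aware of an earlier proof other than that of ABDL. No outside result is used in the proofs below.

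**Remark (The printed statement).** In the notation of Section 2, Theorem 6.1 of ABDL asserts that $R^*\ge1/4$ whenever
$$
\mu\le\min\left(\sqrt{\frac{\log(M/16)}{K}},\ \frac{c}{\sqrt{K-t_{\mathcal C}(M)^2/2}}\right),\tag{1.1}
$$
with $c=8\log(\sqrt3/8)$. This number is negative, while the applications in that paper need a positive constant. Reversing the sign makes the statement false (Section 3). We prove it with $c=\sqrt{\log(63/16)}\approx1.17$, keeping the hypotheses, the first term of the minimum and the risk level $1/4$ unchanged.

**Plan of the paper.** Section 2 contains the theorem and its proof. In Section 3, we examine how large the constant $c$ can be. In Section 4, the same argument gives the packing bound for symmetric classes.

## 2. A lower bound based on random subclasses

The distance between $S,T\in\mathcal C$ is defined by
$$
d(S,T)^2=\mathbb E_0(X_S-X_T)^2=2K-2|S\cap T|.
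$$
A subclass is *$t$-separated* if its distinct members are at distance at least $t$. Equivalently, any two of them share at most $K-t^2/2$ elements.

For $2\le M\le N$, draw a subclass of size $M$ uniformly at random, and let $t_{\mathcal C}(M)$ be a median of the minimum distance between its distinct members. Thus at least half of the subclasses of size $M$ are $t_{\mathcal C}(M)$-separated.

**Theorem 2.1.** *Let $2\le M\le N$ and put $r=K-t_{\mathcal C}(M)^2/2$. For every class $\mathcal C$ and every $\mu>0$,*
$$
R^*\ge\min\left(\frac14,\ \frac{1}{e^{\mu^2r}+e^{\mu^2K}/M}\right).\tag{2.1}
$$
*In particular, $R^*\ge1/4$ whenever*
$$
\mu\le\min\left(\sqrt{\frac{\log(M/16)}{K}},\ \sqrt{\frac{\log(63/16)}{r}}\right),\tag{2.2}
$$
*where the second term is $+\infty$ if $r=0$.*

The number $r$ is a median of the largest overlap in the random subclass. The two terms in the denominator of (2.1) come from pairs of distinct sets and pairs of equal sets, respectively. Taking $r=0$ in (2.1) gives Corollary 6.1 of ABDL, with $3M$ in place of $M/16$.

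**Corollary 2.1.** *If $M$ members of $\mathcal C$, drawn without replacement, are pairwise disjoint with probability at least $1/2$, then $R^*\ge1/4$ for all $\mu\le\sqrt{\log(3M)/K}$.*

**Example (Stars).** Let $\mathcal C$ consist of the $m$ stars of the complete graph on $m\ge3$ vertices, so that $K=m-1$. Two stars have one edge in common, so we may take $M=m$ and $r=1$. If $\mu\le\sqrt{(\log m)/(m-1)}$, the denominator in (2.1) is at most $m^{1/(m-1)}+1\le3$. Hence $R^*\ge1/4$.

**Proof of Theorem 2.1.** Fix a test $f$. For a nonempty subclass $\mathcal A$, write
$$
\beta(\mathcal A)=\frac1{|\mathcal A|}\sum_{S\in\mathcal A}\mathbb P_S\{f(\mathbf X)=0\}.
$$
Every $S\in\mathcal C$ lies in the same number of subclasses of size $M$, so $\beta(\mathcal C)$ is the average of $\beta$ over these subclasses. At least half of them have all pairwise overlaps at most $r$. Among those, let $\mathcal A$ be one with the smallest value of $\beta$. Since $\beta\ge0$,
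$$
\beta(\mathcal C)\ge\tfrac12\,\beta(\mathcal A).\tag{2.3}
$$

Let $L=\frac1M\sum_{S\in\mathcal A}V_S$, so that $\mathbb E_0L=1$. Under $\mathbb P_0$, the sum $X_S+X_T$ is centered normal with variance $2K+2|S\cap T|$. Therefore $\mathbb E_0V_SV_T=e^{\mu^2|S\cap T|}$, and
$$
\mathbb E_0L^2=\frac1{M^2}\sum_{S,T\in\mathcal A}e^{\mu^2|S\cap T|}\le e^{\mu^2r}+\frac{e^{\mu^2K}}{M}.\tag{2.4}
$$

Let $v$ be the larger of $4$ and the right-hand side of (2.4). The quantity $2L/v-L^2/v^2=1-(1-L/v)^2$ is at most $1$, and it is also at most $2L/v\le L/2$. Hence, by (2.3),
$$
R(f)\ \ge\ \mathbb E_0\Big[f(\mathbf X)+\big(1-f(\mathbf X)\big)\frac L2\Big]\ \ge\ \mathbb E_0\Big[\frac{2L}{v}-\frac{L^2}{v^2}\Big]\ \ge\ \frac2v-\frac1v=\frac1v .
$$
This proves (2.1). Under (2.2), the right-hand side of (2.4) is at most $63/16+1/16=4$, so $R^*\ge1/4$. $\square$

**Remark (Other distributions).** Suppose the coordinates are independent, with law $P$ on $S$ and law $Q$ elsewhere, and that all have law $Q$ under the null hypothesis. Assume that $\ell=dP/dQ$ exists and is square integrable under $Q$. Then $V_S=\prod_{i\in S}\ell(X_i)$ and
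$$
\mathbb E_0V_SV_T=\Big(\int\ell^2\,dQ\Big)^{|S\cap T|}.
$$
Normality entered the proof only through this moment, so Theorem 2.1 holds with $\mu^2$ replaced by $\log\int\ell^2\,dQ$. Choi, Patil and Rinaldo (2026) use the same identity to transfer second moment bounds between exponential families.

## 3. On the value of the constant

We now show that the constant $1.17$ obtained above cannot be doubled. Let $\Phi$ be the standard normal distribution function.

**Proposition 3.1.** *If $c>2\Phi^{-1}(7/8)\approx2.301$, then there exist $\mathcal C$, $M$ and $\mu$ that satisfy (1.1) and for which $R^*<1/4$.*

**Proof.** Take $\mathcal C=\{\{1,i\}:2\le i\le n\}$, $M=N=n-1$ and $\mu=c$. Here $K=2$ and $K-t_{\mathcal C}(M)^2/2=1$, so (1.1) holds as soon as $n-1\ge16e^{2c^2}$. The test that rejects when $X_1>\mu/2$ has risk $2\Phi(-c/2)<1/4$. $\square$

In particular, the printed constant cannot be repaired by using its absolute value $8\log(8/\sqrt3)\approx12.2$, or the square root of that value, which is about $3.5$.

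It is also useful to compare (2.2) with the range that the original computation aims at. That computation needs the expected Bhattacharyya affinity of the random subclass to be at least $\sqrt3/4$. It ends with the lower bound $\frac3{16}e^{-\mu^2r/8}$, which falls short for every $\mu$. Suppose the factor $3/16$ were raised to $1/2$, the largest value the affinity can take in that normalization. The requirement would then read
$$
\mu^2r\le8\log(2/\sqrt3)\approx1.15 .
$$
Condition (2.2) allows $\mu^2r\le\log(63/16)\approx1.37$, so it contains even this idealized range.

## 4. Symmetric classes and metric entropy

The factor $1/2$ in (2.3) can be replaced by any $p\in(0,1]$. Suppose that a test $f$ and a $t$-separated subclass $\mathcal A$ satisfy $\beta(\mathcal C)\ge p\,\beta(\mathcal A)$. In the proof of Theorem 2.1, replace $M$ by $|\mathcal A|$, $r$ by $K-t^2/2$, $L/2$ by $pL$, and the lower bound $4$ on $v$ by $2/p$. This gives
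$$
R(f)\ge\min\left(\frac p2,\ \frac1{e^{\mu^2(K-t^2/2)}+e^{\mu^2K}/|\mathcal A|}\right).\tag{4.1}
$$

As in ABDL, call $\mathcal C$ *symmetric* if, for the optimal test $f^*$, the probability $\mathbb P_S\{f^*(\mathbf X)=0\}$ does not depend on $S\in\mathcal C$. The packing number $M(t)$ is the largest size of a $t$-separated subclass.

**Theorem 4.1.** *If $\mathcal C$ is symmetric and $0<t\le\sqrt{2K}$, then*
$$
R^*\ge\min\left(\frac12,\ \frac1{e^{\mu^2(K-t^2/2)}+e^{\mu^2K}/M(t)}\right).
$$
*In particular, $R^*\ge1/2$ whenever*
$$
\mu\le\min\left(\sqrt{\frac{\log(M(t)/16)}{K}},\ \sqrt{\frac{\log(31/16)}{K-t^2/2}}\right).
$$

**Proof.** For $f=f^*$, symmetry gives $\beta(\mathcal A)=\beta(\mathcal C)$ for every nonempty subclass $\mathcal A$. Apply (4.1) with $p=1$ to a $t$-separated subclass of size $M(t)$. Under the stated condition on $\mu$, the denominator is at most $31/16+1/16=2$. $\square$

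This is Theorem 6.2 of ABDL with the positive constant $\sqrt{\log(31/16)}\approx0.81$ in place of the printed negative one, $8\log(\sqrt3/2)$. If one reverses the sign of the printed constant instead, Theorem 4.1 gives $R^*\ge1/4$; we do not claim the level $1/2$ in that larger range.

**Remark (Thinning).** ABDL observe that one may discard half of the random subclass to improve its separation. This also follows from (4.1). Let $\mathcal C$ be arbitrary and $M$ even. Suppose that at least half of the subclasses of size $M$ contain a $t$-separated subclass of size $M/2$. Among them choose $\mathcal A$ with the smallest $\beta$, and let $\mathcal A'$ be such a separated half of $\mathcal A$. Then $\beta(\mathcal C)\ge\beta(\mathcal A)/2\ge\beta(\mathcal A')/4$, and (4.1) with $p=1/4$ yields
$$
R^*\ge\min\left(\frac18,\ \frac1{e^{\mu^2(K-t^2/2)}+2e^{\mu^2K}/M}\right).
$$
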